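\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rad}{\mathrm{Rad}}

\begin{document}
\title[Whittaker modules over Kac-Moody algebras]{Simple Whittaker
modules over symmetrizable Kac-Moody algebras}
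\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple non-degenerate Whittaker modules over every
symmetrizable Kac-Moody algebra, at all levels, by the maximal ideals
of an explicit polynomial algebra. For an arbitrary character we
classify the simple modules whose space of Whittaker vectors is finite
dimensional. We then prove that the modules $L(\lambda,\mu)$ of Batra
and Mazorchuk exhaust all simple Whittaker modules if and only if the
Cartan matrix has no principal submatrix of affine type. The same
condition is necessary and sufficient for their conjecture on the
uniqueness of Whittaker vectors. For affine algebras both statements
hold at every noncritical level.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\g=\n_-\oplus\h\oplus\n$ be a Lie algebra with a triangular
decomposition. To a character $\lambda$ of $\n$ and a weight
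$\mu\in\h^*$ Batra and Mazorchuk attach a simple Whittaker module
$L(\lambda,\mu)$, whose Whittaker vectors form a line
(\cite[Theorem~36, Lemma~37 and Corollary~38]{BM}). They conjecture
that the Whittaker vectors of every simple Whittaker module form a line
(\cite[Conjecture~33]{BM}). Our aim is to turn their existence theorem
into a classification when $\g$ is a symmetrizable Kac-Moody algebra,
and to determine for which of these algebras the conjecture is true.

For finite dimensional $\g$ the classification is due to Kostant
\cite{Ko2} if $\lambda$ is non-degenerate, and to McDowell \cite{MD} in
general, see also \cite{MS}. The conjecture is verified for such $\g$
in \cite{DGLP}. Adamovi\'c, L\"u and Zhao \cite{ALZ} settled type
$A_1^{(1)}$ and found that the conjecture fails there at the critical
level. Simple non-degenerate Whittaker modules were later classified,
by computations with special bases, in type $A_N^{(1)}$ by Chen, Ge, Li
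and Wang \cite{CGLW} and in types $B_N^{(1)}$, $C_N^{(1)}$, $D_N^{(1)}$
by Ge and Li \cite{GL}. We know of no classification for the
exceptional or the twisted affine algebras, or for any algebra of
indefinite type.

We prove two main results. Theorem~\ref{thmA} classifies the simple
non-degenerate Whittaker modules over {\em all} symmetrizable Kac-Moody
algebras, the critical level included. In indefinite type, for
instance, such a module is determined by $\lambda$ and by the scalars
through which the center of $\g$ and the Casimir operator act.
Theorem~\ref{thmC} concerns all characters $\lambda$. It says that
every simple Whittaker module is some $L(\lambda,\mu)$ precisely when
the Cartan matrix has no principal submatrix of affine type, and that
these are also precisely the algebras for which the conjecture holds.
It also classifies all simple Whittaker modules of noncritical level
over any affine algebra. The only simple Whittaker modules which we do
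not classify are those with infinitely many independent Whittaker
vectors.

Several tools are borrowed. The filtration we use comes from
\cite{Ko2}. Segal-Sugawara operators are essential in
\cite{ALZ,CGLW,GL}, and their action on closely related induced modules
of critical level is studied in \cite{Zh,CY}. The positivity argument
in indefinite type is modelled on the work of Nicolai and Olive
\cite{NO} on principal $SO(1,2)$ subalgebras. Parabolic induction is
used as in \cite{MD,DGLP}. The idea of playing a translation invariant
prime annihilator against the Kac-Kazhdan theorem is due, for
$\lambda=0$, to Mazorchuk and Zhao \cite{MZ}.

The paper is organized as follows. In Section~\ref{s2} we reduce the
description of Whittaker vectors to that of the centralizer of one
element of $\g$. In Section~\ref{s3} we treat non-degenerate
characters; in affine type we deduce all noncritical levels from the
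critical one by interpolation. In Section~\ref{s4} we pass to arbitrary
characters and locate the modules $L(\lambda,\mu)$ in our
classification. In Section~\ref{s5} we show that a simple module with
infinitely many independent Whittaker vectors forces an affine
submatrix to exist, and conversely.

\section{General setup}\label{s2}

\subsection{Kac-Moody algebras}\label{s2.1}

The ground field is $\C$ and our reference is \cite{Ka}. Let
$A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix.
To include Levi subalgebras, we let $\g$ be the direct sum of $\g(A)$
and a finite dimensional abelian algebra, which is counted as part of
$\h$. We use the standard notation $e_i,f_i,\alpha_i,\alpha_i^\vee,
\rho,Q_+$, and put $\g'=[\g,\g]$ and $\fb_-=\n_-\oplus\h$. The
principal grading $\g=\bigoplus_j\g_j$ is given by
$\deg e_i=-\deg f_i=1$. We write $M(\mu)$ and $L(\mu)$ for the Verma
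module and the simple module of highest weight $\mu$. Endomorphisms of
simple $\g$-modules are scalars, since $U(\g)$ has countable dimension.

Fix a nondegenerate invariant symmetric form $(\cdot|\cdot)$ with all
$(\alpha_i|\alpha_i)>0$. Write $\g$ as an orthogonal direct sum of an
abelian ideal $\mathfrak{a}$ and of the Kac-Moody algebras of the
indecomposable blocks of $A$. The latter are the {\em components} of
$\g$. The Casimir operator
\begin{equation}\label{eqcas}
\Omega=2\rho^\sharp+\sum_s h_sh^s+
2\sum_{\alpha>0}\sum_s e_{-\alpha}^{s}e_\alpha^{s}
\end{equation}
commutes with $\g$ on every restricted module
(\cite[Theorem~2.6]{Ka}). Here $\rho^\sharp\in\h$ corresponds to $\rho$
and the sums run over dual bases.

Let $\fc$ be the span of the canonical central elements $K$ of the
affine components. A {\em level} is an element $\kappa\in\fc^*$. An
affine component is {\em critical} for $\kappa$ if
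$\kappa(K)=-\rho(K)$. Every simple module has a level.

\subsection{Whittaker modules}\label{s2.2}

Let $\lambda:\n\to\C$ be a Lie algebra homomorphism. It is
{\em non-degenerate} if all $\lambda(e_i)\neq0$. Denote by
$\fW(\lambda)$ the category of $\g$-modules which are unions of finite
dimensional $\n$-modules with all composition factors $\C_\lambda$. By
a {\em Whittaker module} we mean an object of some $\fW(\lambda)$. Put
\begin{displaymath}
W_\lambda(V)=\{w\in V: xw=\lambda(x)w\text{ for all }x\in\n\}.
\end{displaymath}
This is the $\n$-socle of $V\in\fW(\lambda)$, and it is nonzero if $V$
is.

\begin{remark}
{\rm
In \cite{BM} only local finiteness over $\n$ is imposed. For affine
$\g$ the algebra $\n$ has simple evaluation modules of finite dimension
greater than one, so we make the condition on composition factors part
of the definition. We understand \cite[Conjecture~33]{BM} in this sense.
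}
\end{remark}

For a level $\kappa$ let
$M=M_{\lambda,\kappa}=U(\g)\otimes_{U(\n\oplus\fc)}\C_{\lambda,\kappa}$,
with canonical generator $v$. Give $x\in\g_j$ the degree $1-j$, and let
$F_p$ be spanned by the vectors $x_1\cdots x_rv$ of total degree at
most $p$. A commutator lowers the degree by one, and $\lambda$ vanishes
on $\g_j$ for $j>1$. Hence, by the PBW Theorem, $F_p$ is finite
dimensional, $F_{-1}=0$, $F_0=\C v$ and
\begin{displaymath}
R:=\mathrm{gr}\,M=S(\fb_-/\fc).
\end{displaymath}
For $x\in\g_j$ let $\overline{x}\in R$ be the class of $x$ if $j\leq0$,
and the scalar $\lambda(x)$ if $j>0$. Then $xF_p\subset F_{p+1-j}$, and
$x$ induces multiplication by $\overline{x}$ on $R$. For $j>0$ we have
$(x-\lambda(x))uv=[x,u]v$ for $u\in U(\g)$. So $x-\lambda(x)$ maps
$F_p$ to $F_{p-j}$ and induces the derivation $D_x$ of $R$ given by
$D_x(\overline{y})=\overline{[x,y]}$. Neither $R$ nor $D_x$ depends on
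$\kappa$.

All of this applies also to $U(\g)\otimes_{U(\n)}\C_\lambda$ and
$U(\g')\otimes_{U(\n)}\C_\lambda$, with $\fc$ replaced by $0$. In
particular, a module $V$ generated by $W_\lambda(V)$ is restricted and
belongs to $\fW(\lambda)$.

\subsection{Complete families of endomorphisms}\label{s2.3}

Define $f\in\g_{-1}$ by $(f|x)=\lambda(x)$ for $x\in\n$, and put
\begin{displaymath}
\fe=\{y\in\fb_-:[f,y]=0\}/\fc .
\end{displaymath}
The {\em linear part} of an element of $R$ is its component in
$S^1(\fb_-/\fc)$. We call a family $\{z_a\}$ of commuting endomorphisms
of $M$ {\em complete} if the linear parts of the symbols $P_a\in R$ of
the vectors $z_av$ form a basis of $\fe$.

\begin{proposition}\label{prop1}
Let $\{z_a\}$ be a complete family, $Z$ the algebra it generates, and
$E$ a $Z$-module.
\begin{enumerate}[(i)]
\item\label{p1.1} $Z$ is the polynomial algebra in the $z_a$, and $M$
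has a $Z$-basis containing $v$.
\item\label{p1.2} The images of the spaces $F_p\otimes E$ filter
$M\otimes_ZE$ with associated graded space $\overline{R}\otimes E$,
where $\overline{R}=R/(P_a)$. The operators $x$ and $x-\lambda(x)$
considered above induce $\overline{x}\otimes1$ and $D_x\otimes1$.
\item\label{p1.3} $W_\lambda(M\otimes_ZE)=v\otimes E$.
\item\label{p1.4} The common kernel of all $D_x$ on $R$ is $\C[P_a]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fe'$ be a graded complement of $\fe$ in $\fb_-/\fc$. The $P_a$
and a homogeneous basis of $\fe'$ are homogeneous elements whose linear
parts form a basis of $\fb_-/\fc$. As $R$ is positively graded with
finite dimensional pieces, $R=\C[P_a]\otimes S(\fe')$. Lift the
monomial basis of $S(\fe')$ to vectors $w_b\in M$, lifting $1$ to $v$.
Since $z_auv=uz_av$, the operator $z_a$ induces multiplication by $P_a$
on $R$. So $F_p$ has a basis formed by the $zw_b$, where $z$ is a
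monomial in the $z_a$ and $\deg z+\deg w_b\leq p$. This gives
\eqref{p1.1}. It also gives \eqref{p1.2}, because the image of
$F_p\otimes E$ is the sum of the $w_b\otimes E$ with $\deg w_b\leq p$.
Note that $D_xP_a=0$, as $z_av\in W_\lambda(M)$.

For $y\in\fb_-$ the constant term of $D_x(\overline{y})$ is
$(f|[x,y])=-([f,y]|x)$. It vanishes for all $x\in\n$ only if $[f,y]=0$.
Hence on $\overline{R}\cong S(\fe')$ the derivation $D_x$ is the sum of
a derivation $\partial_x$ with constant coefficients and of terms which
do not lower the ordinary polynomial degree, and the $\partial_x$ span
all partial derivatives. If all $D_x$ kill a nonzero polynomial without
constant term, then all $\partial_x$ kill its part of lowest polynomial
degree, which is absurd. So the common kernel of the $D_x$ on
$\overline{R}$ is $\C$. By \eqref{p1.2}, the symbol of a nonzero
Whittaker vector of $M\otimes_ZE$ thus has degree zero. This proves
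\eqref{p1.3}. The same argument, with $R$ in place of $M$ and $\C[P_a]$
in place of both $Z$ and $E$, proves \eqref{p1.4}.
\end{proof}

\section{Non-degenerate Whittaker modules}\label{s3}

\subsection{The classification}\label{s3.1}

In this section $\lambda$ is non-degenerate.

\begin{theorem}\label{thmA}
Let $\kappa$ be any level, $M=M_{\lambda,\kappa}$ and
$Z=\mathrm{End}_\g(M)$.
\begin{enumerate}[(i)]
\item\label{A.1} $Z$ is a polynomial algebra. It is the tensor product
of $S(\mathfrak{a})$ and of one factor for each component, namely:
\begin{itemize}
\item in finite type, the center of its enveloping algebra;
\item in indefinite type, $S(\mathfrak{z})[\Omega]$, where
$\mathfrak{z}$ is its center and $\Omega$ is its Casimir operator;
\item in noncritical affine type, $\C[\Omega]$;
\item in critical affine type, the polynomial algebra in the infinitely
many Segal-Sugawara operators $z_{r,j}$ of Subsection~\ref{s3.3}.
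\end{itemize}
\item\label{A.2} $M$ has a $Z$-basis containing $v$, and
$W_\lambda(M\otimes_ZE)=v\otimes E$ for every $Z$-module $E$.
\item\label{A.3} Every submodule of $M\otimes_ZE$ has the form
$M\otimes_ZE'$ with $E'\subset E$. The functor $M\otimes_Z{}_-$ is an
equivalence from $Z$-modules to $\g$-modules $V$ of level $\kappa$
generated by $W_\lambda(V)$.
\item\label{A.4} The map $\mathbf{m}\mapsto M/\mathbf{m}M$ is a
bijection from the maximal ideals of $Z$ to the isomorphism classes of
simple modules of level $\kappa$ in $\fW(\lambda)$. Each of these
modules has a one-dimensional space of Whittaker vectors.
\end{enumerate}
\end{theorem}

We first treat a single component of each type, and finish the proof in
Subsection~\ref{s3.5}. The automorphisms $e_i\mapsto c_ie_i$,
$f_i\mapsto c_i^{-1}f_i$ fixing $\h$ permute the non-degenerate
characters transitively. So we may take for $f$ any linear combination
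of the $f_i$ with nonzero coefficients.

\subsection{Finite and indefinite types}\label{s3.2}

We use the following theorem of Kostant (\cite[Theorem~9]{Ko1}). Let
$p_1,\dots,p_\ell$ be homogeneous free generators of the invariants in
the symmetric algebra of a simple finite dimensional Lie algebra, and
let $y$ be a regular element. Then the differentials $dp_r(y)$ form a
basis of the centralizer of $y$.

If $\g$ is simple and finite dimensional, then $f$ is regular and its
centralizer lies in $\n_-$. Let $z_r$ be the symmetrization of $p_r$.
The symbol of $z_rv$ is the image of $p_r$ under
$x\mapsto\overline{x}$, and its linear part is $dp_r(f)$. So $\{z_r\}$
is a complete family.

\begin{lemma}\label{lempos}
Assume that all components of $\g$ are of indefinite type.
\begin{enumerate}[(i)]
\item\label{pos.1} $\mathrm{ad}f$ is injective on $\g_{-j}$ for
$j\geq2$.
\item\label{pos.2} $f$ acts injectively on every integrable module
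$L(\Lambda)$ of dimension greater than one.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~4.3]{Ka} there are $c_i>0$ such that
$h=\sum_ic_i^2\alpha_i^\vee$ satisfies $\alpha_j(h)<0$ for all $j$.
Take $f=\sum c_if_i$ and $e=\sum c_ie_i$, so that $[e,f]=h$. By
\cite[Theorem~11.7]{Ka}, the contravariant Hermitian form, for which
$e_i$ and $f_i$ are adjoint, is positive definite on $\n_-$ and on
$L(\Lambda)$. (Only the action of $\g'$ matters here, so we may assume
that $\Lambda$ is real.) For a nonzero $y$ in $\g_{-j}$, $j\geq2$, or
in $L(\Lambda)$ we get
\begin{displaymath}
\|f\cdot y\|^2=\|e\cdot y\|^2+\langle h\cdot y,y\rangle>0,
\end{displaymath}
since all eigenvalues of $h$ on these spaces are positive.
\end{proof}

Let $\g=\g(A)$ be of indefinite type. The nonzero brackets $[f_i,f_j]$,
$i<j$, are linearly independent and the Dynkin diagram is connected. So
the centralizer of $f$ in $\g_{-1}$ is $\C f$. Its centralizer in $\h$
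is $\mathfrak{z}$. By Lemma~\ref{lempos}\eqref{pos.1}, we obtain
$\fe=\mathfrak{z}\oplus\C f$. Further,
$\Omega v=(2\rho^\sharp+\sum h_sh^s+2f)v$ has the symbol
$\sum h_sh^s+2f$, whose linear part is $2f$. Thus $\Omega$ and a basis
of $\mathfrak{z}$ form a complete family.

\subsection{Affine type at the critical level}\label{s3.3}

Let $\g=\g(A)$ be affine, twisted or not. We use its principal
realization (\cite[Theorems~8.5 and~8.7]{Ka}). There are a simple
finite dimensional Lie algebra $\dot\g$ and an automorphism $\sigma$ of
$\dot\g$ of order $m$, with eigenspaces $\dot\g_j$,
$j\in\mathbb{Z}/m\mathbb{Z}$, such that $\g'$ is spanned by $K$ and the
elements $a(j)=a\otimes t^{j/m}\in\g_j$, where $j\in\mathbb{Z}$ and
$a\in\dot\g_j$, and
\begin{displaymath}
[a(i),b(j)]=[a,b](i+j)+\tfrac{i}{m}\delta_{i,-j}(a|b)K.
\end{displaymath}
Here long roots of $\dot\g$ have square length $2$, and
$\rho(K)=h^\vee$ is the dual Coxeter number of $\dot\g$. We scale the
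form of $\g$ so that $(a(i)|b(-i))=(a|b)$.

We may assume that $f=\dot f(-1)$, where $\dot f$ is the cyclic
element. Its centralizer $\dot\fs$ is a $\sigma$-stable Cartan
subalgebra of $\dot\g$ (\cite[Proposition~14.3]{Ka}, with the roles of
$e_i$ and $f_i$ interchanged). The centralizer of $f$ in $\h$ is
$\C K$. Hence $\dot\fs_0=0$, and $\fe$ is spanned by the $a(j)$ with
$a\in\dot\fs_j$ and $j<0$.

Let $V$ be the universal affine vertex algebra of $\dot\g$ at level
$-h^\vee$. Choose generators $p_r$ of $S(\dot\g)^{\dot\g}$, of degrees
$d_r$, which are eigenvectors of $\sigma$. By the Feigin-Frenkel
theorem (\cite{FF}, \cite[Chapter~8]{Fr}), there is $S_r\in V$ of
conformal weight $d_r$ such that $a_{(i)}S_r=0$ for all $a\in\dot\g$
and $i\geq0$, and whose PBW symbol is obtained from $p_r$ by replacing
each $a$ by $a_{(-1)}$. After projecting to an eigenspace, we may assume
that $S_r$ is an eigenvector of $\sigma$. The elements
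$s_r=dp_r(\dot f)$ are eigenvectors of $\sigma$ too, and they form a
basis of $\dot\fs$ by Kostant's theorem.

Let $\kappa(K)=-h^\vee$. As a restricted $\g'$-module of this level,
$M$ is a $\sigma$-twisted $V$-module (\cite{Li}; no conformal vector is
needed for this). For $u\in V$ of conformal weight $\Delta$ write
$Y(u,z)=\sum_{q\in\mathbb{Z}}u(q)z^{-q/m-\Delta}$. For
$c,n\in\mathbb{Z}$ and $a\in\dot\g_c$ the twisted Borcherds identity
reads
\begin{multline}\label{eqbor}
\sum_{i\geq0}\binom{c/m}{i}(a_{(n+i)}u)(q)\\
=\sum_{i\geq0}(-1)^i\binom{n}{i}
\Big(a(c+mn-mi)\,u(q-c-mn+mi)\\
-(-1)^nu(q-c-mi)\,a(c+mi)\Big).
\end{multline}
For $n<0$ it determines all $u(q)$ recursively, so these operators
preserve $\g'$-submodules and commute with $\g'$-endomorphisms. For
$n=0$ it shows that $S_r(q)$ is a $\g'$-endomorphism. For each $j<0$
with $s_r\in\dot\g_j$, let $z_{r,j}$ be the $\g$-endomorphism of $M$
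which sends $v$ to the Whittaker vector $S_r(j+d_r-1)v$. By the above,
the $z_{r,j}$ commute with each other.

\begin{lemma}\label{lemcrit}
The symbol $P_{r,j}$ of $z_{r,j}v$ has linear part $s_r(j)$. In
particular, the family $\{z_{r,j}\}$ is complete.
\end{lemma}

\begin{proof}
If $u$ has PBW degree at most $d$, then $u(q)F_p\subset F_{p+d-q}$.
This follows from \eqref{eqbor} with $n<0$ by induction on the
conformal weight. Indeed, the vectors $a_{(n+i)}u$ with $i>0$ have
smaller weight than $a_{(n)}u$, and PBW degree at most $d+1$.

For $n=-1$ these vectors even have PBW degree at most $d$, while on the
right hand side each mode of $a$ occurs once, with coefficient $1$. By
induction on $d$ it follows that for
$u=a^1_{(-1)}\cdots a^d_{(-1)}\mathbf{1}$, where the $a^i$ are
eigenvectors of $\sigma$, the operator $u(q)$ induces on $R$
multiplication by
\begin{displaymath}
\sum_{j_1+\dots+j_d=q}\overline{a^1(j_1)}\cdots\overline{a^d(j_d)}.
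\end{displaymath}
This sum is finite, as $\overline{a(j)}=0$ for $j>1$. Its linear part
comes from the terms in which all $j_i$ but one are equal to $1$. As
$\overline{a(1)}=(\dot f|a)$, the class of $S_r(j+d_r-1)v$ in
$F_{1-j}/F_{-j}$ has linear part $dp_r(\dot f)(j)=s_r(j)$.
\end{proof}

\subsection{Affine type at a noncritical level}\label{s3.4}

We keep the notation of Subsection~\ref{s3.3}. For $k=\kappa(K)$ put
$M'_k=U(\g')v\subset M_{\lambda,\kappa}$. Its associated graded space
is the subalgebra $R'$ of $R$ generated by the $a(j)$, $j\leq0$. It
contains all $P_{r,j}$.

\begin{proposition}\label{propnc}
If $k\neq-h^\vee$, then $W_\lambda(M'_k)=\C v$.
\end{proposition}

\begin{proof}
Assume that $w\in W_\lambda(M'_k)$ has a symbol $Q\neq0$ of degree
$p>0$. Then all $D_x$ kill $Q$. Since $R$ and the $D_x$ do not depend
on the level, Lemma~\ref{lemcrit} and
Proposition~\ref{prop1}\eqref{p1.4} give $Q\in\C[P_{r,j}]$. Therefore
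$Q$ is also the symbol of some $w'\in W_\lambda(M'_{-h^\vee})$.

Write $\widetilde{M}=U(\g')\otimes_{U(\n)}\C_\lambda=\C[K]\otimes B$,
where $B$ is spanned by the ordered monomials in a basis formed by
elements $a(j)$, $j\leq0$. Then $\mathrm{gr}\,\widetilde{M}=R'[K]$,
with $K$ of degree one. View $w$ and $w'$ as elements of $B$ and put
\begin{displaymath}
\widetilde{w}=w'+\frac{K+h^\vee}{k+h^\vee}(w-w').
\end{displaymath}
As $w-w'$ has degree less than $p$, the vector $\widetilde{w}$ has
degree $p$, and its symbol $\widetilde{Q}$ is congruent to $Q$ modulo
$K$. For homogeneous $x\in\n$ the vector
$(x-\lambda(x))\widetilde{w}$ vanishes both at $K=k$ and at
$K=-h^\vee$, so it is divisible by $(K-k)(K+h^\vee)$. Hence the
derivation $\widetilde{D}_x$ induced by $x-\lambda(x)$ on $R'[K]$
satisfies
\begin{equation}\label{eqK2}
\widetilde{D}_x\widetilde{Q}\in K^2R'[K].
\end{equation}

Let $\pi:R'[K]\to S(\fe)[K]$ be the homomorphism of $\C[K]$-algebras
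induced by the orthogonal projection $\dot\g\to\dot\fs$. Take $x=b(i)$
with $b\in\dot\fs_i$ and $i>0$. For any $a$ we have
$[b,a]\perp\dot\fs$, and in particular $(\dot f|[b,a])=0$. Checking on
generators, we get
\begin{displaymath}
\pi\widetilde{D}_x=\tfrac{i}{m}K\partial_x\pi,
\end{displaymath}
where $\partial_x$ is now the $\C[K]$-linear derivation
$a(j)\mapsto\delta_{i,-j}(b|a)$. These derivations span all partial
derivatives of $S(\fe)$, as the form is nondegenerate on $\dot\fs$. By
\eqref{eqK2} they kill $\pi(Q)$, so $\pi(Q)=0$. But the $\pi(P_{r,j})$
have linearly independent linear parts, so $\pi$ is injective on
$\C[P_{r,j}]$. Thus $Q=0$, a contradiction.
\end{proof}

Write $\g=\g'\oplus\C d$ with $d\in\h$, so that
$M=\bigoplus_{i\geq0}d^iM'_k$. By \eqref{eqcas}, there is $c\neq0$ with
$\Omega v\in c(k+h^\vee)dv+M'_k$. Hence
$\Omega w\in c(k+h^\vee)dw+M'_k$ for all $w\in M'_k$. For
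$k\neq-h^\vee$ this yields
\begin{equation}\label{eqfree}
M=\bigoplus_{i\geq0}\Omega^iM'_k\cong M'_k\otimes\C[\Omega].
\end{equation}

\subsection{Proof of Theorem~\ref{thmA}}\label{s3.5}

For the moment let $Z$ denote the algebra described in \eqref{A.1}. If
$\g$ is abelian, then \eqref{A.2} is trivial. If $\g$ is a single
component of finite, indefinite or critical affine type, then
\eqref{A.2} follows from Proposition~\ref{prop1}. In noncritical affine
type, \eqref{eqfree} gives $M\otimes_ZE\cong M'_k\otimes E$ over $\n$,
and \eqref{A.2} follows from Proposition~\ref{propnc}. For a direct sum
of two algebras we have
\begin{displaymath}
(M_1\otimes M_2)\otimes_{Z_1\otimes Z_2}E=
M_1\otimes_{Z_1}(M_2\otimes_{Z_2}E),
\end{displaymath}
and we take Whittaker vectors for one summand after the other. This
proves \eqref{A.2} in general. The case $E=Z$ gives
$\mathrm{End}_\g(M)=Z$, which is \eqref{A.1}.

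Let $N\subset M\otimes_ZE$ be a submodule and
$W_\lambda(N)=v\otimes E'$. Then $E'$ is a $Z$-submodule, because
$v\otimes ze=zv\otimes e\in U(\g)(v\otimes e)$. By \eqref{A.2}, the
submodule $N/(M\otimes_ZE')$ of $M\otimes_Z(E/E')$ has no nonzero
Whittaker vector, so it is zero. A module of level $\kappa$ generated
by Whittaker vectors is a quotient of a sum of copies of $M$, and hence
is of the form $M\otimes_ZE$. The functor is fully faithful by
\eqref{A.2} and adjunction. This proves \eqref{A.3}. Finally,
$Z/\mathbf{m}=\C$ for every maximal ideal $\mathbf{m}$, as $Z$ has
countable dimension. So \eqref{A.4} follows from \eqref{A.2} and
\eqref{A.3}. \qed

\begin{example}
{\rm
Let $A$ be invertible and of indefinite type, for instance $E_{10}$,
and let $\g=\g(A)$. Then the simple objects of $\fW(\lambda)$ are the
modules $M/(\Omega-c)M$, $c\in\C$. There is one parameter, whatever
the size of $A$.
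}
\end{example}

\section{Arbitrary characters}\label{s4}

\subsection{Parabolic induction}\label{s4.1}

For $J\subset I$ let $\g=\fu_-\oplus\fl\oplus\fu$ be the standard
parabolic decomposition, where $\fl$ is generated by $\h$ and the
$e_j,f_j$ with $j\in J$. For an $\fl$-module $Y$ put
\begin{displaymath}
\cN(Y)=U(\g)\otimes_{U(\fl\oplus\fu)}Y=U(\fu_-)\otimes Y,
\end{displaymath}
where $\fu Y=0$. We grade this module by {\em depth}: $Y$ has depth
$0$, the algebra $\fl$ preserves the depth, and each $f_i$ with
$i\notin J$ raises it by one. Let $\Rad$ be the largest graded
submodule lying in positive depth, and put $\cL(Y)=\cN(Y)/\Rad$.

Homogeneous $\fu$-invariants of positive depth generate a submodule
lying in positive depth, so $\cL(Y)^\fu=Y$. As $\fu$ lowers the depth,
every nonzero submodule of $\cL(Y)$ meets $Y$. It follows that $\cL(Y)$
is simple if and only if $Y$ is.

From now on $\lambda$ is arbitrary and $J=\{j:\lambda(e_j)\neq0\}$.
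Then $\lambda$ vanishes on $\fu$ and is non-degenerate for $\fl$, so
Theorem~\ref{thmA} applies to $\fl$. We write $M^\fl$ and $Z^\fl$ for
the corresponding module and algebra, at a level $\kappa$ of $\fl$.

\subsection{The modules $L(\lambda,\mu)$}\label{s4.2}

Let $N(-\mu)$ be the lowest weight Verma module of lowest weight
$-\mu$. By \cite[Lemma~37 and Corollary~38]{BM}, the space
$W_\lambda(N(-\mu)^*)$ is a line and generates a simple module. This
module is $L(\lambda,\mu)$.

Let $\h^*_\kappa\subset\h^*$ be the affine space of weights extending
$\kappa$. The space $M^\fl/(\n_-\cap\fl)M^\fl$ is free of rank one over
$\C[\h_\kappa^*]$. So the action of $Z^\fl$ on it is given by a
homomorphism $Z^\fl\to\C[\h^*_\kappa]$. Let $\chi_\mu:Z^\fl\to\C$ be
its value at $\mu\in\h_\kappa^*$. On central elements of $U(\fl)$ and
on Casimir operators, $\chi_\mu$ is the eigenvalue on the Verma
$\fl$-module of highest weight $\mu$.

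\begin{lemma}\label{lemflat}
If no component of $\fl$ is critical for $\kappa$, then
$\C[\h^*_\kappa]$ is a free $Z^\fl$-module.
\end{lemma}

\begin{proof}
It suffices to treat one component. In finite type this is Chevalley's
theorem. In the other types choose linear coordinates
$y,y_1,\dots,y_r$ on $\h^*_\kappa$ such that the $y_i$ are constant in
the direction of a fixed simple root $\alpha$ and, in indefinite type,
include a basis of $\mathfrak{z}$. As $(\alpha|\alpha)\neq0$, the
polynomial $(\mu+2\rho|\mu)$ is, up to a scalar, monic of degree two in
$y$. So $\C[\h^*_\kappa]$ is free over the polynomial algebra
$\C[y_1,\dots,y_r,\Omega]$, which is free over $Z^\fl$.
\end{proof}

\begin{theorem}\label{thmB}
\begin{enumerate}[(i)]
\item\label{B.1} The map $Y\mapsto\cL(Y)$ is a bijection, up to
isomorphism, from the simple Whittaker $\fl$-modules of character
$\lambda$ to the simple modules $L\in\fW(\lambda)$ with
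$\dim W_\lambda(L)<\infty$. All such $L$ have $\dim W_\lambda(L)=1$.
\item\label{B.2} Let $Y=M^\fl/\mathbf{m}M^\fl$ be simple of level
$\kappa$. Then $\cL(Y)\cong L(\lambda,\mu)$ if and only if
$\mu\in\h_\kappa^*$ and $\mathbf{m}=\ker\chi_\mu$. Such a $\mu$ exists
if no component of $\fl$ is critical for $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equality $\cL(Y)^\fu=Y$ shows that the map is injective and that
$W_\lambda(\cL(Y))=W_\lambda(Y)$. This is a line by
Theorem~\ref{thmA}. Conversely, let $L$ be simple with
$\dim W_\lambda(L)<\infty$. Choose $h\in\h$ with $\alpha_i(h)=0$ for
$i\in J$ and $\alpha_i(h)=1$ otherwise. It preserves $W_\lambda(L)$ and
so has an eigenvector $w$ there. Put $Y=U(\fl)w$. Then $L$ is a
quotient of $\cN(Y)$. By comparison of eigenvalues of $h$, the image of
$\Rad$ in $L$ is proper, hence zero. The resulting map $\cL(Y)\to L$ is
injective on $Y$, so it is an isomorphism. This proves \eqref{B.1}.

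Homomorphisms $L\to N(-\mu)^*$ correspond to $\fb_-$-homomorphisms
$L\to\C_\mu$. So a simple $L\in\fW(\lambda)$ is isomorphic to
$L(\lambda,\mu)$ if and only if $\C_\mu$ is a quotient of $L/\n_-L$.
For $L=\cL(Y)$ we have
\begin{displaymath}
L/\n_-L=Y/(\n_-\cap\fl)Y=\C[\h^*_\kappa]/\mathbf{m}\C[\h^*_\kappa].
\end{displaymath}
Together with Lemma~\ref{lemflat}, this gives \eqref{B.2}.
\end{proof}

Thus, in the absence of critical components,
$L(\lambda,\mu)\cong L(\lambda,\mu')$ if and only if $\mu$ and $\mu'$
agree on the center of $\fl$, are conjugate under the dot action on
each component of $\fl$ of finite type, and give the same Casimir
eigenvalue on each other component. If there is a critical component,
then $Z^\fl$ has infinite transcendence degree. The map
$Z^\fl\to\C[\h_\kappa^*]$ then has a nonzero kernel, and not every
$\cL(Y)$ is of the form $L(\lambda,\mu)$.

\section{Whittaker vectors in simple modules}\label{s5}

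\subsection{The result}\label{s5.1}

\begin{theorem}\label{thmC}
\begin{enumerate}[(i)]
\item\label{C.1} The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A$ has no principal submatrix of affine type;
\item every simple Whittaker $\g$-module is isomorphic to some
$L(\lambda,\mu)$;
\item every simple Whittaker $\g$-module has a one-dimensional space of
Whittaker vectors.
\end{enumerate}
\item\label{C.2} If $A$ is of affine type, then every simple Whittaker
module of noncritical level is isomorphic to some $L(\lambda,\mu)$.
\end{enumerate}
\end{theorem}

The main step is the following statement.

\begin{proposition}\label{propkey}
Assume that $\fl$ has no affine component and that $L\in\fW(\lambda)$
is simple with $\dim W_\lambda(L)=\infty$. Then there are $\mu\in\h^*$
and positive roots $\beta_1,\dots,\beta_s$, $s\geq1$, not necessarily
distinct and with sum $\beta$, such that the center of $\g$ acts on $L$
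via $\mu$ and
\begin{displaymath}
(\mu+\rho|\beta)=0,\qquad(\beta|\beta_i)=0\quad\text{for all }i.
\end{displaymath}
\end{proposition}

We prove it in Subsections~\ref{s5.2}--\ref{s5.4}, where its
assumptions are in force. There is no level to fix for $\fl$, and the
noetherian algebra $Z^\fl$ acts on
$W_\lambda(L)=\mathrm{Hom}_\fl(M^\fl,L^\fu)$. Explicitly, $z$ acts as
any $u_z\in U(\fl)$ with $zv=u_zv$. Choose a nonzero
$w\in W_\lambda(L)$ whose annihilator $\mathbf{p}\subset Z^\fl$ is
maximal among such annihilators. Then every nonzero element of
$Z^\fl w$ has annihilator $\mathbf{p}$. Put
\begin{displaymath}
Y_0=U(\fl)w,\qquad N=\cN(Y_0),\qquad
X=\{\mu\in\h^*:\chi_\mu(\mathbf{p})=0\}.
\end{displaymath}
We have $Y_0\cong M^\fl/\mathbf{p}M^\fl$ by
Theorem~\ref{thmA}\eqref{A.3}, and the closed set $X$ is nonempty by
Lemma~\ref{lemflat}.

Let $\Omega^\fl$ be the Casimir operator of $\fl$, formed with the same
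$\rho$. It agrees with $\Omega$ on $\fu$-invariants. Since $\Omega$
acts on $L$ by a scalar $c$, it acts by $c$ on $N$, and
$(\mu+2\rho|\mu)=c$ for all $\mu\in X$. Likewise, the center of $\g$
acts on $L$ via any $\mu\in X$.

\subsection{A Whittaker vector of positive depth}\label{s5.2}

\begin{lemma}\label{lemlead}
There are a graded quotient $N'$ of $N$ and a nonzero
$w'\in W_\lambda(N')$, homogeneous of depth $n>0$, whose annihilator in
$Z^\fl$ is contained in $\mathbf{p}$.
\end{lemma}

\begin{proof}
If the map $N\to L$ killed $\Rad$, we would get $L\cong\cL(Y_0)$ with
$Y_0$ simple, and hence $\dim W_\lambda(L)=1$. So $\Rad\to L$ is onto.
Let $T$ be its kernel. The deepest components of the elements of $T$
span a graded submodule $\mathrm{gr}\,T$ of $N$. Put
$N'=N/\mathrm{gr}\,T$.

Among all preimages in $\Rad$ of nonzero elements of $Z^\fl w$, choose
$r=r_1+\dots+r_n$, with $r_i$ of depth $i$, for which $n$ is minimal.
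Let $w'$ be the class of $r_n$. For $x\in\n$ we have
$(x-\lambda(x))r\in T$. Taking $x$ in $\n\cap\fl$, or homogeneous in
$\fu$, we see that $w'\in W_\lambda(N')$. If $z\notin\mathbf{p}$, then
$u_zr$ is again a preimage of a nonzero element of $Z^\fl w$. If
$u_zr_n$ were in $\mathrm{gr}\,T$, we could lower $n$ by subtracting an
element of $T$ from $u_zr$. So $zw'\neq0$, and in particular
$w'\neq0$.
\end{proof}

\subsection{The indefinite components of $\fl$}\label{s5.3}

Write $\fl=\fk\oplus\fr$, where $\fk$ is the sum of the components of
indefinite type and $\fr$ is finite dimensional and reductive. Put
$\fk'=[\fk,\fk]$. Choose representatives $\Lambda$, including $0$, for
the dominant integral weights of $\fk$ modulo the weights vanishing on
$\h\cap\fk'$. In this subsection $L(\Lambda)$ is the simple highest
weight $\fk$-module, with trivial action of $\fr$. Over $\fk'$ these
modules are simple and pairwise nonisomorphic (\cite[\S9.10]{Ka}).

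The depth one part of $\fu_-$ is the sum of the integrable highest
weight $\fl$-modules generated by the $f_i$, $i\notin J$. The depth $n$
part of $U(\fu_-)$ is a quotient of its $n$-th tensor power. By
complete reducibility (\cite[Theorem~10.7]{Ka}), we have decompositions
of $\fl$-modules
\begin{equation}\label{eqdec}
U(\fu_-)=\bigoplus_\Lambda L(\Lambda)\otimes E_\Lambda,\qquad
N=\bigoplus_\Lambda L(\Lambda)\otimes(E_\Lambda\otimes Y_0),
\end{equation}
where $\fk'$ acts trivially and $\h$ acts semisimply on $E_\Lambda$.
Over $\fk$ the module $E_\Lambda\otimes Y_0$ is a sum of twists of
$Y_0$ by characters, so it is generated by Whittaker vectors for $\fk$.

The depth $n$ part $E_{0,n}$ of $E_0=U(\fu_-)^{\fk'}$ is finite
dimensional. Indeed, its weights have bounded coefficients at all
simple roots outside $\fk$. If there were infinitely many weights, two
of them would differ, by Dickson's lemma, by a nonempty sum of simple
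roots of $\fk$. This sum would vanish on all coroots of $\fk$, which is
impossible in indefinite type (\cite[Theorem~4.3]{Ka}).

\begin{lemma}\label{lemsplit}
For every graded submodule $T$ of $N$, \eqref{eqdec} induces a
decomposition $N/T=\bigoplus_\Lambda L(\Lambda)\otimes V_\Lambda$,
where $V_\Lambda$ is a quotient of the $\fl$-module
$E_\Lambda\otimes Y_0$. Moreover, $(N/T)^\fu\subset V_0$.
\end{lemma}

\begin{proof}
Let $\theta$ be the adjoint action of $\fk'$ on the first factor of
$N=U(\fu_-)\otimes Y_0$. The first claim holds if $T$ is
$\theta$-stable. Let us prove the second claim for such $T$. As
$\Omega^\fl-c$ kills $(N/T)^\fu$, it is enough to show that this
operator is injective on $L(\Lambda)\otimes V_\Lambda$ for
$\Lambda\neq0$.

By Theorem~\ref{thmA}, we have $V_\Lambda=M^\fk\otimes_{Z^\fk}B$ for
some $Z^\fk$-module $B$. By Subsection~\ref{s3.2}, the algebra $Z^\fk$
is generated by a complete family, so we may filter $V_\Lambda$ as in
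Proposition~\ref{prop1}\eqref{p1.2}. Grade $L(\Lambda)$ by giving the
weight $\Lambda-\gamma$ the height of $\gamma$, and take the total
filtration on the tensor product. For dual homogeneous bases $\{x_s\}$
and $\{x^s\}$ of $\fk$ we have
\begin{displaymath}
\Omega^\fl=\Omega^\fl\otimes1+1\otimes\Omega^\fl+
2\sum_sx_s\otimes x^s .
\end{displaymath}
The first term is a scalar. The second is a $\fk$-endomorphism of
$V_\Lambda$, so it comes from an endomorphism of $B$ and preserves the
filtration. The third raises the filtration by at most one. So
$\Omega^\fl-c$ induces on $L(\Lambda)\otimes\overline{R}\otimes B$ the
$\overline{R}$-linear operator
$2\sum x_s\otimes\overline{x^s}\otimes1$ of degree one. Its component
of degree zero in $\overline{R}$ is $2f\otimes1\otimes1$, where $f$ is
taken for $\fk$. This component is injective by
Lemma~\ref{lempos}\eqref{pos.2}. Looking at the terms of lowest degree
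in $\overline{R}$, we see that the induced operator is injective. Hence
so is $\Omega^\fl-c$.

It remains to show that every $T$ is $\theta$-stable. Let $T'$ be the
largest $\theta$-stable graded submodule of $T$, and assume that
$T'\neq T$. The nonzero component $T_0$ of $T/T'$ of smallest depth is
an $\fl$-submodule of $(N/T')^\fu$. By the above, $\theta$ kills $T_0$.
We have $\theta(x)(yb)=[x,y]b+y\theta(x)b$ for $y\in U(\fu_-)$. So
$U(\fu_-)T_0$ is a nonzero $\theta$-stable graded submodule of $T/T'$,
a contradiction.
\end{proof}

\subsection{Linkage}\label{s5.4}

\begin{lemma}\label{lemlink}
For every $\mu'\in X$ there is $\mu\in X$, $\mu\neq\mu'$, such that the
$\g$-module $L(\mu')$ is a subquotient of $M(\mu)$.
\end{lemma}

\begin{proof}
Take $N'$, $w'$ and $n$ from Lemma~\ref{lemlead}, and put
$Y=U(\fl)w'$. By Theorem~\ref{thmA}\eqref{A.3}, $Y$ maps onto $Y_0$.
So there is a nonzero $(\fb_-\cap\fl)$-homomorphism
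$\varphi:Y\to\C_{\mu'}$. We first extend $\varphi$ to a $\fb_-$-finite
functional on $N'$.

Let $V$ be the depth $n$ part of the summand $V_0$ of $N'$. By
Lemma~\ref{lemsplit}, $Y\subset V$. As a quotient of
$E_{0,n}\otimes M^\fl$, the module $V$ is finitely generated over
$U(\fb_-\cap\fl)$. Let $H'$ and $H$ be the spaces of
$(\n_-\cap\fk)$-coinvariants of $Y$ and $V$. The coinvariants of
$M^\fk\otimes_{Z^\fk}B$ are $S(\h\cap\fk)\otimes_{Z^\fk}B$. Hence
$H'\subset H$, by Theorem~\ref{thmA}\eqref{A.3} and
Lemma~\ref{lemflat} for $\fk$.

Put $\fm=\n_-\cap\fr$ and $U=U(\h\oplus\fm)$. Then $H$ is a finitely
generated $U$-module. The Rees algebra $\bigoplus_s(\fm U)^st^s$ is
generated by $\h\oplus\fm$ and $\fm t$. These generate a finite
dimensional Lie algebra, since $\fm$ is a nilpotent ideal. So the Rees
algebra is noetherian, and the Artin-Rees argument gives
$H'\cap\fm^sH\subset\fm H'$ for some $s$. Thus $\varphi$ descends to
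the image of $H'$ in the finitely generated $S(\h)$-module $H/\fm^sH$.
By the commutative Artin-Rees lemma, it descends further to the image
of $H'$ in the quotient of $H/\fm^sH$ by a power of the maximal ideal
of $\mu'$. Extend it linearly to this finite dimensional quotient and
pull it back to $V$. Extend the result by zero on the other depths and
the other summands of $N'$. We obtain $\psi\in(N')^*$, a generalized
weight vector of weight $-\mu'$.

Let $y\in U(\n_-\cap\fl)$ and $y'\in U(\fu_-)$ be weight vectors. If
$y$ has large height, then $\psi(yN')=0$ by construction. If $y'$ has
large height, then $y'U(\fu_-)$ has no weight in common with $E_{0,n}$,
so $\psi(yy'N')=0$. Hence $U(\fb_-)\psi$ is finite dimensional.
Therefore $\Psi=U(\g)\psi$ is a sum of finite dimensional generalized
weight spaces, with all weights in one translate of $Q_+$.

The restriction of $\psi$ to the submodule $U(\fu_-)Y$ of $N'$ is
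nonzero, has weight $-\mu'$ and is killed by $\n_-$. So $\Psi$ maps
onto a lowest weight module of lowest weight $-\mu'$, and the graded
dual $\Psi^\star$ contains $L(\mu')$. Repeatedly factor out of
$\Psi^\star$ the submodule generated by an $\h$-eigenvector whose
weight has the largest possible height. This gives an exhaustive
ascending filtration with highest weight subquotients, whose highest
weights are weights of $\Psi^\star/\n_-\Psi^\star$. One of these
subquotients contains $L(\mu')$; let $\mu$ be its highest weight.

Then $L(\mu')$ is a subquotient of $M(\mu)$, and $\Psi$ contains a
nonzero functional $\eta$ of weight $-\mu$ killed by $\n_-$. As
$N'=U(\fb_-)w$, we have $\eta(w)\neq0$. So $\C_\mu$ is a quotient of
$Y_0$ over $\fb_-\cap\fl$, that is, $\mu\in X$. Finally, the elements
of $\Psi$ of weight $-\mu'$ are obtained from $\psi$ by elements of
$U(\g)$ of weight zero, so they are supported in depth $n>0$. Hence
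$\mu\neq\mu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propkey}]
By the Kac-Kazhdan theorem (\cite[Theorem~2]{KK}), for $\mu'$ and $\mu$
as in Lemma~\ref{lemlink} there are positive roots
$\gamma_1,\dots,\gamma_r$, $r\geq1$, and positive integers $n_i$ such
that, with $\gamma=\sum_in_i\gamma_i$,
\begin{equation}\label{eqKK}
\mu=\mu'+\gamma\in X,\qquad
2\Big(\mu+\rho-\sum_{j<i}n_j\gamma_j\Big|\gamma_i\Big)=
n_i(\gamma_i|\gamma_i)\quad\text{for all }i.
\end{equation}
There are countably many sequences $(n_i,\gamma_i)$, and for each of
them \eqref{eqKK} is a closed condition on $\mu'$. An irreducible
complex variety is not a countable union of proper closed subsets. So
for each irreducible component $X'$ of $X$ a single sequence serves all
$\mu'\in X'$. The functions $(\cdot|\gamma_i)$ are then constant on
$X'$, and hence on every translate of $X'$.

If $X'$ has maximal dimension, then $X'+\gamma$ is again a component of
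maximal dimension. Repeating this step, we eventually meet some
component $X''$ twice. Then $X''+\beta=X''$, where $\beta$ is a
nonempty sum of positive roots $\beta_i$ with $(\cdot|\beta_i)$
constant on $X''$. This gives $(\beta|\beta_i)=0$ and
$(\beta|\beta)=0$. As $(\mu+2\rho|\mu)$ is constant on $X''$, we also
get $(\mu+\rho|\beta)=0$ for $\mu\in X''$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}\label{s5.5}

Assume (a). By Theorem~\ref{thmB}, to prove (b) it suffices to show
that roots $\beta_i$ as in Proposition~\ref{propkey} do not exist.
Suppose that they do. Among all nonempty families of positive roots
orthogonal to their sum $\beta$, choose one for which $\beta$ has
minimal height. If $(\beta|\alpha_j)>0$, then no $\beta_i$ equals
$\alpha_j$, and the simple reflection in $\alpha_j$ produces such a
family with smaller height. So $(\beta|\alpha_j)\leq0$ for all $j$. As
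$(\beta|\beta)=0$, we get $(\beta|\alpha_j)=0$ for all $j$ in the
support of $\beta$. The matrix of any connected component of this
support thus has a positive null vector, and so is of affine type
(\cite[Corollary~4.3]{Ka}). This contradicts (a).

Next we prove \eqref{C.2}. If $J=I$, it follows from
Theorems~\ref{thmA} and~\ref{thmB}. Otherwise $\fl$ is finite
dimensional. The isotropic element $\beta$ of
Proposition~\ref{propkey} would be a nonzero multiple of the null root
$\delta$, and $(\mu+\rho|\delta)=0$ says that the level is critical. So
at a noncritical level $\dim W_\lambda(L)<\infty$, and
Theorem~\ref{thmB} applies.

Clearly (b) implies (c). It remains to show that (c) fails if (a)
does. For $A_1^{(1)}$ a counterexample was first given in \cite{ALZ}.

Let first $\g=\g(A)$ be affine. Choose $\mu$ with
$(\mu+\rho|\delta)=0$ and $(\mu+\rho)(\alpha^\vee)\notin\mathbb{Z}$ for
all real roots $\alpha$. By \cite[Theorem~2]{KK}, the simple
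subquotients of $M(\mu)$ are the $L(\mu-s\delta)$, $s\geq0$. So
$M(\mu)$, with generator $v_\mu$, has a singular vector $yv_\mu\neq0$,
where $y\in U(\n_-)$ has weight $-s\delta$ for some $s>0$. As $\delta$
vanishes on $\h\cap\g'$, the space $U(\n_-)(1-y)v_\mu$ is a
$\g'$-submodule. It is proper, because $U(\n_-)$ is a graded domain.

Let $S$ be a simple $\g'$-quotient of $M(\mu)$ in which this submodule
vanishes. Then $S=\n_-S$. The module $U(\g)\otimes_{U(\g')}S$ is
generated by a vector killed by $\n$, so it has a simple quotient
$L\in\fW(0)$, and $L=\n_-L$. If $W_0(L)$ were finite dimensional, then
$L$ would be a highest weight module by
Theorem~\ref{thmB}\eqref{B.1}, and $L\neq\n_-L$. Hence
$\dim W_0(L)=\infty$.

In general, take the parabolic decomposition defined by an affine
principal submatrix of $A$. Extend the module $L$ above to its Levi
subalgebra, letting the abelian summand act by zero. By
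Subsection~\ref{s4.1}, $\cL(L)$ is a simple module in $\fW(0)$, and
$W_0(\cL(L))=W_0(L)$ is infinite dimensional. \qed

\begin{remark}
{\rm
For $\lambda=0$, Theorem~\ref{thmC}\eqref{C.2} is contained in
\cite[Theorem~1]{MZ}. On the module $L$ just constructed $\n$ acts
locally nilpotently, and yet $L$ is not a highest weight module. So,
when $\h$ contains the derivation, the critical level has to be
excluded from the affine case of \cite[Theorem~1(ii)]{MZ}. We have not
used that result.
}
\end{remark}

\begin{example}
{\rm
Condition (a) holds for every symmetrizable matrix, of any size, with
$a_{ij}a_{ji}>4$ for all $i\neq j$. It also holds for all symmetrizable
strictly hyperbolic matrices. For these algebras Theorems~\ref{thmB}
and~\ref{thmC} list all simple Whittaker modules, for all characters,
together with all isomorphisms between them.
}
\end{example}

\end{document}
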